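\documentclass[notitlepage,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fn{\mathfrak{n}}
\def\fs{\mathfrak{s}}
\def\fa{\mathfrak{a}}
\def\fp{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\LT}{LT}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\swapnumbers
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{nolabel}[subsection]{}
\numberwithin{equation}{subsection}
\setenumerate[1]{label={\alph*)}}

\title{The invariants of the special orthogonal group on arc spaces}
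\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the first and second fundamental theorems of invariant theory for the arc group of $SO_k$, acting on arcs in any number $n$ of copies of the standard representation. The invariants are generated by the derivatives of the inner products and the determinants. The relations among them are generated, as a differential ideal, by the classical ones together with finitely many explicit quadrics, which are needed exactly when $k\geq 3$ and $n \geq k+3$. We express the character of the algebra of invariants as a fermionic sum. We also show that the arc space of every symmetric determinantal variety is reduced.
\end{abstract}

\section{Introduction}

\begin{nolabel}
We work over $\C$. For a commutative algebra $R$ we write $(JR,\partial)$ for its \emph{arc algebra}, the universal differential algebra containing $R$. Its spectrum is the space of arcs in $\Spec R$. If a reductive group $H$ acts linearly on a vector space $Y$, then the arc group $H[[t]]$ acts on $J\C[Y]$. Derivatives of invariants are again invariant, so there is a morphism of differential algebras
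\begin{equation}\label{eq:pi}
\pi : J\bigl(\C[Y]^H\bigr) \longrightarrow \bigl(J\C[Y]\bigr)^{H[[t]]}.
\end{equation}
To extend Weyl's first and second fundamental theorems \cite{weyl} to arc spaces means to decide whether $\pi$ is surjective, and to find its kernel.
\end{nolabel}

\begin{nolabel}
Eisenbud and Frenkel showed, in the appendix to \cite{mustata}, that $\pi$ is an isomorphism for the adjoint representation. Linshaw, Schwarz and Song \cite{lss} found that in general it need be neither injective nor surjective. They proved that it is an isomorphism for sums of standard and dual representations of $GL_k$, $SL_k$, $SO_k$ and $Sp_{2k}$, provided that $\Spec \C[Y]^H$ is smooth or a complete intersection. For three of these four families the proviso has since been removed.
\begin{thm*}[Linshaw--Song \cite{ls1,ls2,ls3}]
Let $H$ be $GL_k$, $SL_k$ or $Sp_{2k}$, and let $Y$ be a sum of copies of the standard representation and its dual. Then $\pi$ is surjective. It is injective for $GL_k$ and $Sp_{2k}$, while for $SL_k$ its kernel is the nilradical, which can be nonzero.
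\end{thm*}
Results of this kind are used to describe cosets of free field vertex algebras and to prove classical freeness, see for instance \cite{cls}.
\end{nolabel}

\begin{nolabel}
This article treats the fourth family. Let $Y$ be the space of $n$-tuples of vectors $x_a = (x_{a1},\dots,x_{ak}) \in \C^k$, and put
\[
P = J\C[Y], \qquad R = \C[Y]^{SO_k}, \qquad A = P^{SO_k[[t]]} = P^{\mathfrak{so}_k[t]}.
\]
By \cite{weyl} the algebra $R$ is generated by the elements
\[
X_{ab} = \sum_{\alpha=1}^k x_{a\alpha}x_{b\alpha}, \qquad D_{a_1\dots a_k} = \det(x_{a_1},\dots,x_{a_k}).
\]
The $X_{ab}$ alone generate $R^+ = \C[Y]^{O_k}$, which is the coordinate ring of the variety of symmetric $n\times n$ matrices of rank at most $k$. The results of \cite{lss} determine $A$ for $n \leq k$, and for $k \leq 2$ the group is trivial or $GL_1$. To our knowledge the problem has been open for all $n > k \geq 3$. It differs from the other three in that the minors of a symmetric matrix do not span fundamental representations of $GL_n$.
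\end{nolabel}

\begin{nolabel}
The algebras above carry an action of $GL_n$, and a grading by the number of derivatives, which we call the \emph{$q$-degree}. Their characters are therefore series in $q$ and $y = (y_1,\dots,y_n)$. Let $n \geq k$ and let $\ell = (\ell_1,\dots,\ell_k)$ be a tuple of positive integers. We define the fermionic sum
\begin{equation}\label{eq:sum}
\chi_\ell(y;q) = \sum_{m \in \Z_{\geq 0}^k} \frac{1}{(q)_{m_1}\cdots(q)_{m_k}} \sum_{c} q^{\frac12 \sum C_{ij}\min(r,s)\,c_{i,r}c_{j,s}} \prod_{i,r} \binom{p_{i,r}+c_{i,r}}{c_{i,r}}_{\!q} \, s_\mu(y).
\end{equation}
Here $(q)_m = (1-q)\cdots(1-q^m)$, $(C_{ij})$ is the Cartan matrix of $\mathfrak{sl}_n$, $s_\mu$ is a Schur polynomial, and
\[
p_{i,r} = m_i\min(r,\ell_i) - \sum_{j,s} C_{ij}\min(r,s)\,c_{j,s}, \qquad \mu = \sum_i m_i\ell_i\omega_i - \sum_{i,r} r\,c_{i,r}\,\alpha_i,
\]
where $\omega_i$ and $\alpha_i$ are the fundamental weights and simple roots of $GL_n$. For $i > k$ we always set $m_i = 0$ and $\ell_i = 1$. The inner sum runs over the finitely supported families $c = (c_{i,r})_{1 \leq i < n,\, r \geq 1}$ of nonnegative integers for which all $p_{i,r} \geq 0$.
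\end{nolabel}

\begin{thm}\label{thm:char}
For all $n \geq k \geq 1$ we have
\[
\ch A = \chi_{(2,\dots,2,1)}(y;q), \qquad \ch JR^+ = \chi_{(2,\dots,2,2)}(y;q).
\]
\end{thm}

\begin{nolabel}
We now describe $A$ by generators and relations. For $0 \leq s < r \leq k$ and indices $a_1,\dots,a_{k+r}$, $b_1,\dots,b_{k-r}$, consider the following element of $JR$:
\begin{equation}\label{eq:rel}
\beta_r^{(s)} = \sum_{\sigma \in \mathfrak{S}_{k+r}} \sgn(\sigma)\; \partial^s\bigl(D_{b_1\dots b_{k-r}\,a_{\sigma(1)}\dots a_{\sigma(r)}}\bigr)\, D_{a_{\sigma(r+1)}\dots a_{\sigma(k+r)}}.
\end{equation}
These are the semi-infinite Pl\"ucker relations of Feigin and Makedonskyi \cite{fm}. Our main result says that they account for the whole difference between $JR$ and $A$.
\end{nolabel}

\begin{thm}\label{thm:main}
Let $k, n \geq 1$, and let $\pi: JR \to A$ be the morphism \eqref{eq:pi}.
\begin{enumerate}
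\item \label{main-a} The morphism $\pi$ is surjective. Thus $A$ is generated by the derivatives of the $X_{ab}$ and the $D_{a_1\dots a_k}$.
\item \label{main-b} The kernel of $\pi$ is the nilradical of $JR$. It is generated as a differential ideal by the finitely many elements $\beta_r^{(s)}$ with $1 \leq s < r \leq \min(k,n-k)$.
\item \label{main-c} The morphism $\pi$ is an isomorphism if and only if $k \leq 2$ or $n \leq k+2$.
\end{enumerate}
\end{thm}

\begin{nolabel}
For $k = 3$ this gives the arc invariants of any number of copies of the adjoint representation of $SL_2$. They are generated by derivatives of traces. The same argument also applies to the inner products on their own, and there no new relations occur.
\end{nolabel}

\begin{thm}\label{thm:det}
For all $k, n \geq 1$ the morphism $JR^+ \to P$ is injective. Hence the derivatives of the minors of size $k+1$ of a generic symmetric $n \times n$ matrix generate a prime ideal, and the arc space of the variety of symmetric matrices of rank at most $k$ is reduced.
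\end{thm}

\begin{nolabel}
Our method is modelled on the one by which Andrews, van Ekeren and Heluani \cite{aeh} found the singular support of the Ising model. They impose an extra differential relation on an arc algebra and bound the quotient from above by its leading terms in the grevlex order. The bound is a fermionic sum which the target already attains, so there are no further relations.

We apply the grevlex order to the weights of $GL_n$ in place of monomials. In Section \ref{sec:sum} we realize each term of the sum over $m$ in \eqref{eq:sum} as the character of a cyclic module over $\mathfrak{gl}_n[t]$, and we give a test for membership in this module which involves only two variables at a time. In Section \ref{sec:rel} we find the corresponding quadratic relations, and these give the upper bound. Most of them come from the algebras $J\bigl(\C[L]/(L^{j+1})\bigr)$ of the Andrews--Gordon identities, by substituting for $L$ a bilinear form in odd variables. In Section \ref{sec:lead} we show that the bound is attained inside $P$, and that no invariant has a leading term outside it. This proves Theorems \ref{thm:char}--\ref{thm:det}.
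\end{nolabel}

A comparison of the two characters in Theorem \ref{thm:char} shows that the full orthogonal group behaves quite differently.

\begin{cor}\label{cor:O}
The algebra $A^+ = P^{O_k[[t]]}$ equals $JR^+$ if $n < k$. If $n \geq k$ it is not finitely generated as a differential algebra.
\end{cor}

\begin{nolabel}
The modules of Section \ref{sec:sum} were introduced by Dumanski and Feigin \cite{df}, who related them to reduced arc spaces of flag varieties and proved their freeness when all $\ell_i$ are equal, see also \cite{dff}. We rely on Naoi's presentation of fusion products \cite{naoi}. The description of dual spaces by vanishing conditions on diagonals goes back to Feigin and Stoyanovsky \cite{fs}, and the filtration of an algebra by highest weights to Popov \cite{popov}. Proving a first fundamental theorem by inverting a minor and then cancelling it is a device of \cite{dcp}, used for arcs in \cite{ls1}.

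In Theorem \ref{thm:det} the case $k = n-1$ is a hypersurface with rational singularities, covered by \cite{mustata}. The case $k = 1$ is a Veronese cone, whose arcs are studied in \cite{df,dfmm}.
\end{nolabel}

\section{Preliminaries and notation}\label{sec:prelim}

\begin{nolabel}
Let $\fg = \mathfrak{gl}_n$, with matrix units $e_{ab}$, diagonal subalgebra $\fh$ and strictly upper triangular subalgebra $\fn$. For $i < n$ let $\fs_i$ be the copy of $\mathfrak{sl}_2$ spanned by $e_{i,i+1}$, $e_{i+1,i}$ and $h_i = e_{ii}-e_{i+1,i+1}$. We also put $h_n = e_{nn}$ and $\fs_n = \C h_n$. Then $h_1,\dots,h_n$ is the basis of $\fh$ dual to $\omega_i = (1^i,0^{n-i})$. We write $V(\lambda)$ for the simple module of highest weight $\lambda$.

The \emph{grevlex order} on $\Z_{\geq 0}^n$ is defined by $\mu < \lambda$ if $|\mu| < |\lambda|$, or if $|\mu| = |\lambda|$ and the last nonzero entry of $\mu-\lambda$ is positive. It is a well-ordering compatible with addition, and adding a positive root increases a weight. The \emph{$j$-depth} of a weight is
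\[
d_j(\mu) = \mu_{j+1}+\dots+\mu_n.
\]
\end{nolabel}

\begin{nolabel}
For an element $f$ of a differential algebra we set $f(z) = e^{z\partial}f$. If $\fg$ acts by derivations on an algebra $S$, then $\fg[t]$ acts by derivations on $JS$ through
\[
(g t^s)\, f(z) = z^s\,(gf)(z), \qquad f \in S.
\]
On $\C[Y]$ we use the action $e_{ab}\,x_{c\alpha} = \delta_{bc}\,x_{a\alpha}$. The resulting action on $P$ commutes with $\mathfrak{so}_k[t]$. We write $U = U(\fg[t])$, and $u \mapsto u^\top$ for the anti-automorphism $e_{ab}t^s \mapsto e_{ba}t^s$. The graded dual $M^*$ of a module is given the action $(u\psi)(f) = \psi(u^\top f)$. With this convention duality preserves weights.
\end{nolabel}

\begin{nolabel}\label{no:cases}
If $n < n'$, each of the algebras $P$, $A$, $JR$, $JR^+$ for $n$ is a retract of the one for $n'$. It is the sum of the weight spaces with $d_n(\mu) = 0$. Theorem \ref{thm:main} \ref{main-a}, \ref{main-b} and Theorem \ref{thm:det} therefore pass from $n'$ to $n$, and for $n<k$ part \ref{main-c} follows from \ref{main-a} and \ref{main-b}. So from now on we assume $n \geq k$. We treat two cases at once.
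\begin{itemize}
\item[(I)] $\ell = (2,\dots,2,1)$, and $B$ is the quotient of $JR$ by the differential ideal generated by the elements listed in Theorem \ref{thm:main} \ref{main-b}.
\item[(II)] $\ell = (2,\dots,2,2)$, and $B = JR^+$.
\end{itemize}
If $\ell_i = 2$, let $E_i$ be the span of the $i \times i$ minors of $(X_{ab})$, and let $\Delta_i$ be the upper left one. In case (I) let $E_k$ be the span of the $D_{a_1\dots a_k}$, and let $\Delta_k = D_{1\dots k}$. In all cases $E_i \simeq V(\ell_i\omega_i)$, with highest weight vector $\Delta_i$.

Let $F = J\Sym(E_1\oplus\dots\oplus E_k)$. It maps onto $B$, and it maps $\fg[t]$-equivariantly to $P$. For $m \in \Z_{\geq 0}^k$ let $F_m$ be its part of degree $m_i$ in $E_i$ for each $i$, and put
\[
\lambda(m) = \sum_i m_i\ell_i\omega_i .
\]
This is the largest weight of $F_m$. We order the tuples $m$ according to $\lambda(m)$. Let $B_{\leq m}$ and $B_{<m}$ be the images in $B$ of the sums of the $F_{m'}$ with $m' \leq m$ and $m' < m$ respectively. These subspaces are stable under $\partial$, and $\gr_m B = B_{\leq m}/B_{<m}$ is a quotient of $F_m$.
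\end{nolabel}

\begin{nolabel}\label{no:naoi}
We will use the following known result. Put $f_i(w) = \sum_{s \geq 0} (e_{i+1,i}t^s)\,w^{-s-1}$ and $N_m = \prod_i (\dim E_i)^{m_i}$.
\begin{thm*}[\cite{naoi}; \cite{ak,dk}]
Let $W_m$ be the graded $\mathfrak{sl}_n[t]$-module generated by a vector $v$ with the relations $\fn[t]v = 0$, $(h_it^s)v = \delta_{s,0}\,m_i\ell_i\,v$, and
\begin{equation}\label{eq:naoi}
w^{m_i\min(r,\ell_i)} f_i(w)^r\,v \quad \text{contains no negative powers of $w$}
\end{equation}
for all $i < n$ and $r \geq 1$. Then $W_m$ is the fusion product of $m_i$ copies of $V(\ell_i\omega_i)$ for each $i$. In particular $\dim W_m = N_m$. Its graded character is the inner sum of \eqref{eq:sum}.
\end{thm*}
The presentation is the type $A$ case of Naoi's theorem on Kirillov--Reshetikhin modules. The character is computed in \cite{ak,dk}, and we need it only for the explicit form of Theorem \ref{thm:char}.
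\end{nolabel}

\begin{lem}\label{lem:local}
Let $\Delta = D_{1\dots k}$. Then $\pi$ induces an isomorphism $(JR)[\Delta^{-1}] \simeq A[\Delta^{-1}]$, and $\ker\pi$ is the nilradical of $JR$.
\end{lem}
\begin{proof}
The argument is standard, compare \cite{lss}. The group $SO_k$ acts freely on the affine variety $Y^\circ = \{\Delta \neq 0\}$. By Luna's slice theorem $Y^\circ \to \Spec R[\Delta^{-1}]$ is a principal bundle, locally trivial in the \'etale topology. Jet schemes commute with \'etale base change, so on jets of each order we get a principal bundle for the jet group. This gives the first claim.

Since $A$ is a domain, $\ker\pi$ contains the nilradical. Conversely each element of $\ker\pi$ is killed by a power of $\Delta$. The nilradical is prime by Kolchin's irreducibility theorem \cite{kolchin}, and it does not contain $\Delta$, so it contains $\ker\pi$.
\end{proof}

\section{A fermionic sum}\label{sec:sum}

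In this section we interpret the summands of \eqref{eq:sum} as characters of subspaces of $F_m^*$.

\begin{nolabel}
Fix $m$ and put $d = \sum_i m_i$. Choose labels $i(1),\dots,i(d)$ among which each $i$ occurs $m_i$ times, and let
\[
T_m = E_{i(1)}^*\otimes\dots\otimes E_{i(d)}^*\otimes\C[z], \qquad \C[z] = \C[z_1,\dots,z_d].
\]
We identify $\psi \in F_m^*$ with the multilinear form $\psi\bigl(f_1(z_1)\cdots f_d(z_d)\bigr)$ in the arguments $f_a \in E_{i(a)}$. Then $F_m^*$ is the space of invariants in $T_m$ of the group $\mathfrak{S}_m = \prod_i \mathfrak{S}_{m_i}$, which permutes factors and variables simultaneously. The element $gt^s$ acts by the $\C[z]$-linear operator $\sum_a z_a^s g^{(a)}$, where $g^{(a)}$ acts on the factor $a$. We put $\Lambda_m = \C[z]^{\mathfrak{S}_m}$, and write $\Lambda_m^+$ for its ideal of elements without constant term.

Let $v_i \in E_i^*$ be the highest weight vector with $v_i(\Delta_i) = 1$, and let
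\[
v_m = v_{i(1)}\otimes\dots\otimes v_{i(d)}, \qquad G_m = Uv_m \subset F_m^*.
\]
For $1 \leq i \leq n$ let $\fa_i$ be the annihilator of $v_m$ in $U(\fs_i[t])$. It depends only on $\ell_i$ and $m_i$, because $\fs_i$ kills $v_j$ for $j \neq i$.

Finally let $K_m \subset F_m^*$ consist of those $\psi$ with the following property. For all $a \neq b$ with $i(a) \leq i(b) = j$, and all $\nu$, the restriction of $\psi$ to the $V(\nu)$-isotypic component of $E_{i(a)}\otimes E_{i(b)}$ is divisible by $(z_a-z_b)^{d_j(\nu)}$.
\end{nolabel}

\begin{lem}\label{lem:codim}
The $\C[z]$-module $\widehat G = \C[z]\,G_m \subset T_m$ has rank $N_m$. Its localization at any prime $\fp$ of height one contains $K_m$.
\end{lem}
\begin{proof}
Let $\fp$ have height at most one. The localization $\widehat G_\fp$ is stable under $\sum_a \varphi(z_a)g^{(a)}$ for all $\varphi \in \C[z]_\fp[t]$. If $\fp$ contains none of the differences $z_a-z_b$, then by Lagrange interpolation it is stable under every $g^{(a)}$, so it equals $(T_m)_\fp$. Taking $\fp = 0$ gives the rank.

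It remains to consider $\fp = (h)$ with $h = z_a-z_b$. Say $i = i(a) \leq i(b) = j$. The other differences are units, so the values $\varphi(z_c)$ are subject only to the condition $\varphi(z_a) \equiv \varphi(z_b)$ modulo $h$. Hence $\widehat G_\fp$ is stable under
\[
g^{(c)} \quad (c \neq a,b), \qquad g^{(a)}+g^{(b)}, \qquad h\,g^{(a)}, \qquad h\,g^{(b)}.
\]
By the first of these we may disregard all factors other than $E_i^*\otimes E_j^*$.

Grade these two factors by $j$-depth. Their parts of depth zero are $U(\mathfrak{sl}_j)v_i$ and $\C v_j$, and $\mathfrak{sl}_j$ kills $v_j$. So the diagonal action produces the whole depth zero part of $E_i^*\otimes E_j^*$ from $v_i\otimes v_j$. In each factor, the part of depth $r>0$ is obtained from the part of depth $r-1$ by applying the $e_{s's}$ with $s \leq j < s'$. By induction $\widehat G_\fp$ contains $h^r$ times the depth $r$ part of $E_i^*\otimes E_j^*$. In particular it contains $h^{d_j(\nu)}$ times every highest weight vector of weight $\nu$. Applying the diagonal action again, it contains $h^{d_j(\nu)}$ times the $V(\nu)$-isotypic component. Thus it contains $K_m$.
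\end{proof}

\begin{prop}\label{prop:G}
For every $m$ the following hold.
\begin{enumerate}
\item \label{G-a} The annihilator of $v_m$ in $U$ is the left ideal generated by $\fn[t]$ and $\fa_1,\dots,\fa_n$.
\item \label{G-b} The module $G_m$ is free over $\Lambda_m$, and $\ch G_m = \ch W_m\big/(q)_{m_1}\cdots(q)_{m_k}$.
\item \label{G-c} $K_m \subset G_m$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $I$ be the left ideal described in \ref{G-a}, and put $M = U/I$. This is a nonnegatively graded module which maps onto $G_m$. We have
\begin{equation}\label{eq:power}
(h_it^s)\,v_m = \ell_i \sum_{i(a) = i} z_a^s \cdot v_m .
\end{equation}
As $U$ acts $\C[z]$-linearly, it follows that $\fa_i\cdot h_it^s \subset \fa_i$. Moreover $\fh$ is spanned by $h_i$ and the centralizer of $\fs_i$ in $\fh$, and $\fh[t]$ normalizes $\fn[t]$. Therefore $I\,\fh[t] \subset I$, and $U(\fh[t])$ acts on $M$ from the right.

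By \eqref{eq:power}, the quotient of $\C[h_it^s : s \geq 0]$ by its intersection with $\fa_i$ is the ring of symmetric polynomials in the $z_a$ with $i(a) = i$. So the right action factors through $\Lambda_m$, and $M \to G_m$ is $\Lambda_m$-linear.

The series $f_i(w)$ acts on $T_m$ as $\sum_a e_{i+1,i}^{(a)}/(w-z_a)$. The element $e_{i+1,i}$ kills $v_j$ for $j \neq i$, and its power of exponent $\ell_i+1$ kills $v_i$. Hence
\[
f_i(w)^r \prod_{i(a) = i}(w-z_a)^{\min(r,\ell_i)}\; v_m
\]
is a polynomial in $w$. Using \eqref{eq:power}, write the coefficients of the product as homogeneous polynomials in the $h_it^s$ with $s > 0$. The coefficient of each negative power of $w$ then gives an element of $\fa_i$. Modulo $M\Lambda_m^+$ the product reduces to $w^{m_i\min(r,\ell_i)}$, so the generator of $M/M\Lambda_m^+$ satisfies \eqref{eq:naoi}. It also satisfies the other relations of $W_m$, and the centre of $\fg[t]$ acts on it by scalars. So $M/M\Lambda_m^+$ is a quotient of $W_m$.

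By \ref{no:naoi} and the graded Nakayama lemma, $M$ is generated over $\Lambda_m$ by at most $N_m$ homogeneous elements. Their images $\psi_1,\psi_2,\dots$ generate the $\C[z]$-module $\widehat G$, which has rank $N_m$. So there are exactly $N_m$ of them, and they are linearly independent over $\C[z]$. It follows that $M \simeq G_m$ is free over $\Lambda_m$ and that $M/M\Lambda_m^+ \simeq W_m$. This proves \ref{G-a} and \ref{G-b}.

We have also shown that $\widehat G$ is free over $\C[z]$, so it is the intersection of its localizations at primes of height one. By Lemma \ref{lem:codim} every $\psi \in K_m$ is then of the form $\sum_r c_r\psi_r$ for unique $c_r \in \C[z]$. Since $\psi$ and the $\psi_r$ are $\mathfrak{S}_m$-invariant, so are the $c_r$. Thus $\psi \in G_m$.
\end{proof}

\section{Relations of Andrews--Gordon type}\label{sec:rel}

In this section we prove the upper bound $(\gr_m B)^* \subset K_m$. We first write the spaces $E_i$ in terms of odd variables.

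\begin{nolabel}\label{no:odd}
By an \emph{odd vector} we mean a tuple $\xi = (\xi_1,\dots,\xi_n)$ of anticommuting variables, killed by $\partial$, on which $GL_n$ acts by the contragredient of the standard representation. Put $x_\alpha\langle\xi\rangle = \sum_a \xi_ax_{a\alpha}$, and
\[
\Omega(\xi,\eta) = \sum_{a,b}\xi_a\eta_bX_{ab} = \sum_\alpha x_\alpha\langle\xi\rangle\, x_\alpha\langle\eta\rangle, \qquad
D(\xi) = \sum_{a_1<\dots<a_k}\xi_{a_1}\cdots\xi_{a_k}D_{a_1\dots a_k} = x_1\langle\xi\rangle\cdots x_k\langle\xi\rangle .
\]
Let $\Gamma_i = \Omega^i$ if $\ell_i = 2$, and let $\Gamma_k = D$ in case (I). Then $\Gamma_i$ is a $GL_n$-invariant expression in $\ell_i$ odd vectors, and its coefficients span $E_i$. Since $\Omega$ is alternating in its two arguments, a linear substitution among these vectors multiplies $\Gamma_i$ by a scalar.

Let $i \leq j$, so that $\ell_i \geq \ell_j$. Take odd vectors $\xi^1,\dots,\xi^{\ell_j}$ and $\eta^1,\dots,\eta^{\ell_i}$. Put $\zeta^s = \xi^s+\eta^s$, where $\xi^s = 0$ for $s > \ell_j$. Let $\Gamma_{i,r}$ be the part of $\Gamma_i(\zeta^1,\dots,\zeta^{\ell_i})$ of degree $r$ in the $\xi$'s, and set
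\[
\Theta_r = \Gamma_{i,r}\otimes\Gamma_j(\xi^1,\dots,\xi^{\ell_j}), \qquad \Theta = \sum_r\Theta_r .
\]
These are polynomials in the odd variables with coefficients in $E_i\otimes E_j$.

In case (I) with $i = j = k$, the coefficients of $\partial^s(\Gamma_{k,r})\,D(\xi)$ are the elements $\beta_r^{(s)}$, up to nonzero scalars. In $P$, each term of $\Gamma_{k,r}$ has $r$ factors of the form $x_\alpha\langle\xi\rangle$. If $s < r$ then one of them is not differentiated, and it kills $D(\xi)$. So $\pi(\beta_r^{(s)}) = 0$, and $\pi$ descends to a morphism $B \to P$. We denote this morphism by $\pi$ in both cases. Note that $\beta_r^{(0)} = 0$ holds already in $R$, and that $\beta_r^{(s)} = 0$ if $k+r > n$. Hence all the elements \eqref{eq:rel} vanish in $B$.
\end{nolabel}

\begin{lem}\label{lem:howe}
The span of the coefficients of $\Theta_r$ contains the $V(\nu)$-isotypic component of $E_i\otimes E_j$ whenever $d_j(\nu) = r$.
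\end{lem}
\begin{proof}
Let $V(\nu)$ occur in $E_i\otimes E_j$. Then $\nu-\ell_j\omega_j$ is a weight of $E_i$, so $\nu_a \geq \ell_j$ for $a \leq j$. Also $\nu-\ell_i\omega_i$ is a weight of $E_j$, so $\nu_a \leq \ell_j$ for $a > j$. Hence the first $\ell_j$ columns of $\nu$ contain exactly $j\ell_j+r$ boxes. This number is also the $\xi$-degree of $\Theta_r$.

The span in question is a $GL_n$-submodule. If the claim fails, there is a nonzero linear form $\psi$ on $E_i\otimes E_j$ which vanishes on this span and on the other isotypic components. Put $\theta = \psi(\Theta)$. It has no component of $\xi$-degree $j\ell_j+r$. It is nonzero, because the $\zeta$'s and $\xi$'s are independent odd vectors and so the coefficients of $\Theta$ span $E_i\otimes E_j$.

Let $Z$ be the vector space with basis the symbols $\xi^s$, $\eta^s$. Then $\mathfrak{gl}(Z)$ acts on the odd variables by substitutions. By skew Howe duality \cite[\S 4.1]{howe}, $\theta$ generates a sum of simple $\mathfrak{gl}(Z)$-modules whose highest weight is the conjugate of $\nu$. The largest $\xi$-degree in such a module is the number of boxes in the first $\ell_j$ columns of $\nu$. So $U(\mathfrak{gl}(Z))\theta$ reaches $\xi$-degree $j\ell_j+r$, while all components of $\theta$ have smaller $\xi$-degree.

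Let $\mathfrak{q} \subset \mathfrak{gl}(Z)$ be the stabilizer of the span of the $\eta$'s. It does not raise the $\xi$-degree. Let $\mathfrak{l}$ consist of the endomorphisms which kill the $\xi$'s and preserve the span of the $\zeta$'s. It preserves the line $\C\theta$. The matrix unit $\zeta^s \mapsto \zeta^{s'}$ of $\mathfrak{l}$ is congruent modulo $\mathfrak{q}$ to the matrix unit $\eta^s \mapsto \xi^{s'}$. Hence $\mathfrak{gl}(Z) = \mathfrak{q}+\mathfrak{l}$, and $U(\mathfrak{gl}(Z))\theta = U(\mathfrak{q})\theta$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:straight}
Let $i \leq j$, and let $m$ be the tuple with $\lambda(m) = \ell_i\omega_i+\ell_j\omega_j$. If $\sum f\otimes f'$ lies in the $V(\nu)$-isotypic component of $E_i\otimes E_j$, then
\[
\sum (\partial^sf)\,f' \in B_{<m} \qquad \text{for all } s < d_j(\nu).
\]
\end{lem}
\begin{proof}
By Lemma \ref{lem:howe} it suffices to show that the coefficients of $\partial^s(\Gamma_{i,r})\,\Gamma_j(\xi^1,\dots,\xi^{\ell_j})$ lie in $B_{<m}$ for $s < r$. If $\ell_i = \ell_j = 1$, they vanish by \ref{no:odd}.

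If $\ell_i = 2$ and $\ell_j = 1$, then $\Gamma_{i,r}$ is a multiple of $\Omega(\xi^1,\eta^2)^r\,\Omega(\eta^1,\eta^2)^{i-r}$. Every term of its derivative of order $s$ retains a factor $\Omega(\xi^1,\eta^2)$. The formulas in \ref{no:odd} show that $\Omega(\xi^1,\eta^2)D(\xi^1) = 0$ in $R$, so the coefficients vanish again.

Let finally $\ell_i = \ell_j = 2$. We decompose $\Omega(\zeta^1,\zeta^2) = L+L_1+L_0$, where
\[
L = \Omega(\xi^1,\xi^2), \qquad L_1 = \Omega(\xi^1,\eta^2)+\Omega(\eta^1,\xi^2), \qquad L_0 = \Omega(\eta^1,\eta^2).
\]
Then $\Gamma_j = L^j$, and $\Gamma_{i,r}$ is a combination of products $L^aL_1^bL_0^{i-a-b}$ with $2a+b = r$. As $s < 2a+b$, every term of the derivative of order $s$ of such a product has a factor $L$, $\partial L$ or $L_1$. Now the coefficients of $L^{j+1}$ are multiples of minors of size $j+1$. So the coefficients of its derivative $(j+1)L^j\partial L$, and of its polarization $(j+1)L^jL_1$, are combinations of such minors and their derivatives.

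The elements we consider are therefore sums of products of one minor of size $j+1$ and $i-1$ entries $X_{ab}$, each possibly differentiated. Such a minor is zero if $j = k$. It is a product of two elements of $E_k$ in case (I) with $j = k-1$, and otherwise it lies in $E_{j+1}$. So each nonzero product comes from some $F_{m'}$ with $|\lambda(m')| = |\lambda(m)|$ and $d_j(\lambda(m')) > 0 = d_j(\lambda(m))$. This implies $m' < m$.
\end{proof}

\begin{prop}\label{prop:upper}
For every $m$ we have $(\gr_m B)^* \subset K_m$.
\end{prop}
\begin{proof}
Let $\psi \in (\gr_m B)^*$, let $\sum f\otimes f'$ lie in the $V(\nu)$-isotypic component of $E_{i(a)}\otimes E_{i(b)}$ with $i(a) \leq i(b) = j$, and let $s < d_j(\nu)$. Apply $e^{z_b\partial}$ to the relation of Lemma \ref{lem:straight}, and multiply it by the remaining factors $f_c(z_c)$. The order is compatible with addition, so all coefficients of the result lie in $B_{<m}$. Hence
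\[
\frac{\partial^s}{\partial z_a^s}\,\psi\Bigl(\sum f(z_a)f'(z_b)\prod_{c \neq a,b}f_c(z_c)\Bigr)\Big|_{z_a = z_b} = 0 .
\]
This is the required divisibility.
\end{proof}

\section{Leading terms of invariants}\label{sec:lead}

In this section we show that the bound of Proposition \ref{prop:upper} is attained, and we prove the results stated in the introduction.

Let $x^0$ be the constant arc at which $x_1,\dots,x_k$ is the standard basis of $\C^k$ and $x_a = 0$ for $a > k$. For a weight $\lambda$ define $\epsilon_\lambda \in P^*$ by taking the component of weight $\lambda$ and evaluating it at $x^0$.

\begin{prop}\label{prop:lower}
We have $(\gr_m B)^* = G_m$. If $b \in B_{\leq m}$ has class $\bar b \in \gr_m B$, then
\begin{equation}\label{eq:pair}
(u\epsilon_{\lambda(m)})(\pi b) = (uv_m)(\bar b) \qquad \text{for all } u \in U.
\end{equation}
The morphism $\pi: B \to P$ is injective, and $\ch B = \chi_\ell(y;q)$.
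\end{prop}
\begin{proof}
Put $\lambda = \lambda(m)$. The component of weight $\lambda$ of $\prod_af_a(z_a)$ is $\prod_a v_{i(a)}(f_a)\,\Delta_{i(a)}(z_a)$, and each $\Delta_i(z)$ takes the value $1$ at $x^0$. So the pullback of $\epsilon_\lambda$ to $F_m$ is $v_m$. Its pullback to $F_{m'}$ is zero for $m' < m$, as all weights of $F_{m'}$ are smaller than $\lambda$. By equivariance $u\epsilon_\lambda$ pulls back to $uv_m$ and to zero respectively. This proves \eqref{eq:pair} and the first inclusion in
\[
G_m \subset (\gr_m B)^* \subset K_m \subset G_m .
\]
The other two are Propositions \ref{prop:upper} and \ref{prop:G} \ref{G-c}, so all three spaces are equal.

If $b \neq 0$, choose $m$ minimal with $b \in B_{\leq m}$. Then $\bar b \neq 0$, so \eqref{eq:pair} is nonzero for some $u$, and $\pi b \neq 0$. The character follows from Proposition \ref{prop:G} \ref{G-b} and \ref{no:naoi}.
\end{proof}

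\begin{proof}[Proof of Theorem \ref{thm:det} and Theorem \ref{thm:main} \ref{main-b}]
Case (II) of Proposition \ref{prop:lower} embeds $JR^+$ in the domain $P$. The minors of size $k+1$ generate the ideal of relations of $R^+$ \cite{weyl}, so Theorem \ref{thm:det} follows. Case (I), together with Lemma \ref{lem:local}, gives Theorem \ref{thm:main} \ref{main-b}.
\end{proof}

\begin{nolabel}
For surjectivity we need leading terms of arbitrary invariants. Let $U^\vee$ be the full linear dual of $U$, with the multiplication dual to the coproduct. By the PBW theorem it is a ring of formal power series, hence a domain. For $\rho \in U$ and $\phi \in U^\vee$ put $(\rho\phi)(u) = \phi(u\rho)$. In this way $\fg[t]$ acts on $U^\vee$ by derivations.

Let $0 \neq f \in A$. The submodule $Uf \subset A$ is finite dimensional. Let $\wt(f)$ be its largest weight. This weight is dominant, and its weight space is killed by $\fn[t]$. The \emph{leading term} of $f$ is the element $\LT(f) \in U^\vee$ given by
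\[
\LT(f)(u) = (u\epsilon_{\wt(f)})(f) = \epsilon_{\wt(f)}(u^\top f).
\]
\end{nolabel}

\begin{lem}\label{lem:lt}
For nonzero $f,f' \in A$ we have $\LT(f) \neq 0$, $\wt(ff') = \wt(f)+\wt(f')$ and $\LT(ff') = \LT(f)\LT(f')$.
\end{lem}
\begin{proof}
Let $\lambda = \wt(f)$ and let $Q \neq 0$ be the $\lambda$-weight space of $Uf$. It is stable under $(\fh\oplus\fn\oplus\mathfrak{so}_k)[t]$. At $x^0$, the element $e_{ab}$ with $a \leq \min(b,k)$ moves $x_b$ in the direction of the $a$-th basis vector. Every $k\times k$ matrix is the sum of a triangular and a skew-symmetric one, so the vector fields of $\fh\oplus\fn\oplus\mathfrak{so}_k$ span the tangent space of $Y$ at $x^0$. Multiplying them by powers of $t$, we obtain vector fields which span the tangent space at $x^0$ of each jet space of $Y$.

Take a nonzero element of $Q$ with the least order of vanishing at $x^0$. If this order were positive, one of these vector fields would lower it. So the element does not vanish at $x^0$, and $\LT(f) \neq 0$.

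Let $\lambda' = \wt(f')$. All weights of $U(ff') \subset Uf\cdot Uf'$ are at most $\lambda+\lambda'$, and $\epsilon_{\lambda+\lambda'}(gg') = \epsilon_\lambda(g)\epsilon_{\lambda'}(g')$ for $g \in Uf$ and $g' \in Uf'$. So the linear form $u \mapsto \epsilon_{\lambda+\lambda'}(u^\top(ff'))$ equals $\LT(f)\LT(f')$. It is nonzero, which gives the other two claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \ref{main-a}]
We work in case (I), and show by induction on $\lambda = \wt(f)$ that every nonzero $f \in A$ lies in $\pi(B)$. By Lemma \ref{lem:local} we have $\Delta_k^Nf = \pi b$ for some $N \geq 0$ and $b \in B$. Let $m'$ be minimal with $b \in B_{\leq m'}$. Proposition \ref{prop:lower} and Lemma \ref{lem:lt} give
\begin{equation}\label{eq:cancel}
\lambda+N\omega_k = \lambda(m'), \qquad \bigl(\LT(\Delta_k)^N\LT(f)\bigr)(u) = (uv_{m'})(\bar b).
\end{equation}
Since $\lambda$ is a partition and $\ell_k = 1$, we have $\lambda = \lambda(m)$, where $m_k = m'_k-N$ and $m_i = m'_i$ for $i < k$. We claim that $\LT(f)$ is killed by $\fn[t]$ and by the annihilators $\fa_i$ attached to $m$.

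For $\fn[t]$ this holds because $\lambda$ is the largest weight of $Uf$.

Let $i < k$ and $\rho \in \fa_i$. As $m_i = m'_i$, the element $\rho$ kills $v_{m'}$, and so it kills the product in \eqref{eq:cancel}. By \eqref{eq:pair} the element $\LT(\Delta_k)$ is killed by $\fs_i[t]$, because $\fs_i$ kills $v_k$. Hence $\LT(\Delta_k)^N\cdot\rho\LT(f) = 0$. Since $U^\vee$ is a domain, $\rho\LT(f) = 0$.

Let $k \leq i < n$, so that $\ell_i = 1$, $\lambda_i = m_i$ and $\lambda_{i+1} = 0$. We show that $\fa_i$ kills $\epsilon_\lambda$ itself. This form is supported on the part $P'$ of $P$ of total degree $m_i$ in $x_i$, $x_{i+1}$ and their derivatives, and $P'$ is a direct summand for $\fs_i[t]$. Fix indices $\alpha_1,\dots,\alpha_{m_i}$ and an element $g \in P$ not involving these variables. Evaluation on the series
\[
g\;x_{a_1\alpha_1}(z_1)\cdots x_{a_{m_i}\alpha_{m_i}}(z_{m_i}), \qquad a_1,\dots,a_{m_i} \in \{i,i+1\},
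\]
defines a morphism of $\fs_i[t]$-modules from $(P')^*$ to $(\C^2)^{\otimes m_i}\otimes\C[z_1,\dots,z_{m_i}]$. These morphisms have no common kernel. Each sends $\epsilon_\lambda$ to a polynomial multiple of the tensor product of the highest weight vectors, and $\fa_i$ kills such a multiple. For $i = n$ the same argument applies with $x_{i+1}$ omitted. This proves the claim.

By Proposition \ref{prop:G} \ref{G-a}, $\LT(f)$ now factors through $G_m \subset F_m^*$. It vanishes in large $q$-degree, so it is given by pairing with an element of $F_m$. Let $f' \in \pi(B)$ be the image of this element. All weights of $U(f-f')$ are at most $\lambda$, and by \eqref{eq:pair} the form $\epsilon_\lambda$ vanishes on $U(f-f')$. By Lemma \ref{lem:lt} either $f = f'$ or $\wt(f-f') < \lambda$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
We have $B \simeq A$ in case (I) and $B = JR^+$ in case (II). Now apply Proposition \ref{prop:lower}.
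\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \ref{main-c}]
Put $r_0 = \min(k,n-k)$. The tensor square of $E_k \simeq \bigwedge^k\C^n$ is the direct sum of the modules $V_r = V(\omega_{k-r}+\omega_{k+r})$ for $0 \leq r \leq r_0$, where $\omega_0 = 0$. The flip acts on $V_r$ by $(-1)^r$.

If $r_0 \leq 1$, the list of generators in \ref{main-b} is empty. If $r_0 = 2$, it contains only the elements $\beta_2^{(1)}$. The tensors underlying them lie in a homomorphic image of $\bigwedge^{k-2}\C^n\otimes\bigwedge^{k+2}\C^n \simeq V_2$, so they are symmetric. Hence $\beta_2^{(1)} = \frac12\partial\beta_2^{(0)} = 0$ in $JR$.

Let $r_0 \geq 3$ and take $0 \neq \sum f\otimes f' \in V_3$. By Lemma \ref{lem:howe} the element $\gamma = \sum f'\,\partial f$ is a combination of the $\beta_3^{(1)}$, so $\pi\gamma = 0$. We show that $\gamma \neq 0$ in $JR$.

Write $R = S/I$, where $S = \Sym(E_1\oplus E_k)$. The ideal $I$ is homogeneous for the degree in $x$ and for the action of a reflection. Since $k \geq 3$, the reflection-invariant part of $S$ in degree $2$ is $E_1$, and the anti-invariant part in degree $k$ is $E_k$. Both embed in $R$, so no element of $I$ has a constant or linear term. The part of $JR$ of $q$-degree one is the module of K\"ahler differentials $\Omega^1_S/(I\Omega^1_S+dI)$. The map which sends a $1$-form to its exterior derivative at the origin vanishes on $I\Omega^1_S+dI$. It sends $\gamma$ to $\sum df'\wedge df$, which is nonzero because our tensor is skew-symmetric.
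\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:O}]
The algebra $A^+$ is the subalgebra of $A$ fixed by a reflection. By Theorem \ref{thm:main} \ref{main-a} it is spanned by the products of derivatives of generators which contain an even number of determinants. In view of Theorem \ref{thm:det}, it coincides with $JR^+$ when $n < k$, and for every $n$ it does so in $x$-degree less than $2k$.

Let $n \geq k$, and let $Q$ be the part of $A^+/JR^+$ of $x$-degree $2k$. Products of elements of smaller degree vanish in $Q$. If $A^+$ were finitely generated as a differential algebra, $Q$ would thus be a finitely generated graded $\C[\partial]$-module, and its homogeneous components would have bounded dimension.

The reflection acts on $\gr_m B$ by $(-1)^{m_k}$ in case (I), and the terms with $m_k = 0$ are the same in cases (I) and (II). So Propositions \ref{prop:lower} and \ref{prop:G} \ref{G-b} show that the Hilbert series of $Q$ is
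\[
\frac{p(q)}{(1-q)(1-q^2)} - \frac{\dim V(2\omega_k)}{1-q},
\]
where $p$ is a polynomial with $p(1) = \binom{n}{k}^2$. This has a double pole at $q = 1$, so the dimensions are unbounded.
\end{proof}

\section{Conclusion}
We have found the generators, the relations and the character of the algebra of arc invariants of any number of vectors under $SO_k$. Together with the theorems of Linshaw and Song, this extends Weyl's two fundamental theorems to arc spaces for each of the groups $GL_k$, $SL_k$, $Sp_{2k}$ and $SO_k$ over $\C$. As for the singular support of the Ising model, the algebra is in general a proper quotient of an arc algebra, by a finitely generated differential ideal. The new relations involve only the determinants, and the arc spaces of the symmetric determinantal varieties are reduced.

Unlike \cite{ls1,ls2,ls3}, our argument needs characteristic zero, and it describes leading terms as modules without singling out a monomial basis. It would be interesting to find such a basis, and with it an interpretation of \eqref{eq:sum} by coloured partitions with difference conditions.

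\end{document}
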